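\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Computation of the Cylindrical Contact Homology\\[3pt]
of a Positive Dehn Twist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of M.-L. Yau's computation of the cylindrical contact
homology of the open books whose page is a one-holed torus and whose monodromy
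is a power of a positive Dehn twist. For a Reeb flow close to a circle action,
the orbits of low degree are exactly the expected generators, and a cancelling
handle forces the boundary operator to vanish on them. No holomorphic curve
has to be found or counted. We also write Yau's holomorphic 0-surgery model in
closed form.
\end{abstract}

\section{Introduction}

Throughout, contact 3-manifolds are closed, connected and cooriented, homology
of chain complexes has rational coefficients, and $\N=\{1,2,\dots\}$.

An open book on a 3-manifold $M$ determines a contact structure \cite{TW,Gi},
and 0-surgery on its binding $B$ produces a mapping torus $\hat M$. Suppose
that $B$ is connected. The surgery replaces a tubular neighborhood $\cN_B$ of
$B$ by a tubular neighborhood $\hat\cN_B$ of a section $\hat e$. Yau \cite{Y}
showed that this replacement can be made holomorphically.

\begin{theo}[Yau]\label{model}
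For suitable admissible almost complex structures on $\R\times M$ and
$\R\times\hat M$, both $\R\times\cN_B$ and $\R\times\hat\cN_B$ embed
holomorphically in $\C^2$, and their images meet in an open domain contained
in $\{z_1z_2\ne0\}$. The transition map extends to a biholomorphism
$\R\times(M\setminus B)\to\R\times(\hat M\setminus\hat e)$.
\end{theo}

\begin{lem}[Yau]\label{lift}
Consider a holomorphic cylinder in $\R\times M$ with neither end at an iterate
of $B$, meeting $\R\times B$ at $n$ points with multiplicities
$m_1,\dots,m_n$. This biholomorphism turns it into a holomorphic sphere in
$\R\times\hat M$ with $n+2$ punctures. The new punctures are negative and are
asymptotic to $\hat e^{m_1},\dots,\hat e^{m_n}$.
\end{lem}

The model was used in \cite{Y} for the following computation, which is our
main concern. Let $(M,\xi)$ be supported by the open book whose page is a
one-holed torus and whose monodromy is the $\sigma$-th power, $\sigma\in\N$,
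of the positive Dehn twist about a nonseparating circle. Then
$H_1(M,\Z)=\Z_\sigma\oplus\Z$. The cylindrical contact homology of a
nondegenerate contact form is defined when the count $d_0$ of rigid planes
vanishes, and it is graded by the reduced Conley--Zehnder index $\bar\mu$,
which we call the degree (see Section~\ref{back}).

\begin{theo}[Yau]\label{main}
A nondegenerate contact form for $\xi$ with no contractible Reeb orbit of
degree $0$ has $d_0=0$, and such forms exist. For every nondegenerate contact
form for $\xi$ with $d_0=0$, the cylindrical contact homology $HC(M,\xi)$ has
a basis consisting of
\begin{enumerate}
\item hyperbolic generators $h^m$, $m\in\N$, with $[h^m]=0\in H_1(M,\Z)$ and
$\bar\mu(h^m)=2m-1$;
\item elliptic generators $E_{i,m}$,
$(i,m)\in(\Z_\sigma\times\N)\setminus\{(0,1)\}$, with
$[E_{i,m}]=(i,0)\in H_1(M,\Z)$ and $\bar\mu(E_{i,m})=2m-2$.
\end{enumerate}
\end{theo}

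There is at most one generator of each degree and homology class, so a
homogeneous basis is unique up to scalars. In \cite{Y} the $E_{i,m}$ are
represented by rational combinations of elliptic orbits. For the contact forms
used below, $E_{i,m}$ is the single orbit $e^{(m-1)\sigma+i}$, where
$0\le i<\sigma$ and $e$ is a simple elliptic orbit. This explains why the pair
$(0,1)$ is missing.

The proof in \cite{Y} starts from infinitely many circles of Reeb orbits. It
counts the cylinders between them with the help of Taubes's classification of
three-punctured spheres and Morse--Bott theory, compares their orientations,
and then computes the homology of the resulting complex. Later work offers a
second route. The manifold $M$ is the connected sum of a lens space $L$ and
$S^1\times S^2$, and $HC(L)$ is known \cite{N,DN}. One can therefore apply the
exact triangle for subcritical surgery and determine its connecting map. That
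triangle is due to Bourgeois and van Koert \cite{BK}, under transversality
assumptions. Its version for $S^1$-equivariant symplectic homology
\cite{BO,CO} rests on the invariance of symplectic homology under subcritical
handle attachment, and has to be followed by a comparison with contact
homology.

We need neither the curve counts nor the triangle. We realize $M$ as a level
set of a function $f(w)+|z|^2$ on $\C^2/\Z_\sigma$. Rotation of $z$ is then a
limit of Reeb flows, and for nearby flows the orbits of low degree lie over
the two critical points of $f$. A lower level set is $L$, and the cobordism
between the two is a 1-handle. Since this handle can be cancelled, its
cobordism map is surjective, which leaves no room for a differential. From the
theory of holomorphic curves we use only the existence and functoriality of
contact homology \cite{P}.

Several ingredients are borrowed. Hypersurfaces with a circle action of this
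kind are used in \cite{Y2} for subcritical manifolds, which include the case
$\sigma=1$. Perturbing a periodic flow so that unwanted orbits have large
index is standard \cite{U,B,N}. Pulling back the trivial augmentation is done
in \cite{GGM}, and the algebra behind invariance is from \cite{Hi,CF,Ch}.
Splitting a cobordism map by a cancelling handle is a familiar device in Floer
theories. Our contribution is to combine these in one explicit model.

Section~\ref{back} states the general results that we use.
Section~\ref{surg} proves Theorem~\ref{model} and Lemma~\ref{lift}.
Section~\ref{twist} proves Theorem~\ref{main} and does not depend on
Section~\ref{surg}.

\section{Background}\label{back}

\subsection{Cylindrical contact homology}

\head{Degrees}
Let $\alpha$ be a contact form on a 3-manifold $Y$, and fix a trivialization
of the oriented plane bundle $\ker\alpha$. Along a Reeb orbit $\gamma$, the
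linearized flow rotates each ray of $\ker\alpha$ through some angle, which we
measure in full turns. These angles fill a compact interval $I$. If $\gamma$
is nondegenerate, its Conley--Zehnder index $\mu(\gamma)$ is $2k$ when $I$
contains the integer $k$, and $2k+1$ when $I\subset(k,k+1)$; see
\cite[Appendix]{HWZ}. The {\em degree} $\bar\mu=\mu-1$ therefore satisfies
\begin{equation}\label{wind}
\bar\mu(\gamma)>2\min I-2 .
\end{equation}
The degree is independent of the trivialization when $[\gamma]\in H_1(Y,\Z)$
is torsion. Elliptic orbits have even degree. The {\em bad} orbits are the
even iterates of simple negative hyperbolic orbits, and all others are
{\em good}.

\head{The contact algebra}
For nondegenerate $\alpha$, let $\cC(\alpha)$ be the graded $\Q$-vector space
with the good orbits as basis, and let $\cA(\alpha)$ be the free unital
graded-commutative algebra on $\cC(\alpha)$. The following structure was
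described in \cite{EGH} and constructed in \cite[Section~1]{P}. We suppress
the auxiliary choices, which are arbitrary throughout.

\begin{fact}\label{pardon}
\begin{enumerate}
\item The algebra $\cA(\alpha)$ has a differential $d$, which counts genus
zero curves with one positive puncture. It lowers degree by one and preserves
the total class in $H_1(Y,\Z)$. If the orbits are ordered by action, then
$d\gamma$ is a polynomial in orbits preceding $\gamma$.
\item An exact cobordism $W$ with positive end $(Y_+,\alpha_+)$ and negative
end $(Y_-,\alpha_-)$ induces a map of differential algebras
$\Phi:\cA(\alpha_+)\to\cA(\alpha_-)$. It preserves the total class in
$H_1(W,\Z)$, and $\Phi(\gamma)$ has no constant term unless $\gamma$ is
contractible in $W$. It preserves degree if the trivializations at the two
ends come from a trivialization of $\det_\C TW$.
\item On homology, $\Phi$ depends only on the deformation class of $W$ and is
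compatible with composition. It is an isomorphism on homology for the trivial
cobordism between any two nondegenerate forms for the same contact structure.
\end{enumerate}
\end{fact}

Write $d\gamma=d_0\gamma+\partial\gamma+\cdots$, where $d_0\gamma$ is the
constant term and $\partial\gamma$ is the linear term. The operator $\partial$
counts cylinders. If $d_0=0$ then $\partial^2=0$, and the homology
$HC(\alpha)$ of $(\cC(\alpha),\partial)$ is the {\em cylindrical contact
homology}.

\head{Passing to linear parts}
A free graded-commutative differential algebra over $\Q$ is called
{\em Sullivan} if its generators can be well ordered so that the differential
of each is a polynomial in earlier ones. Thus $\cA(\alpha)$ is Sullivan. The
next fact is a standard consequence of Hinich's model structure \cite{Hi}; see
\cite[Section~9]{CF}, or \cite[Section~2]{Ch} for an elementary proof.

\begin{fact}\label{sullivan}
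Let $\Phi$ be a quasi-isomorphism of Sullivan algebras. If neither $\Phi$ nor
the two differentials produce constant terms on generators, then the linear
part of $\Phi$ is a quasi-isomorphism for the linear parts of the
differentials.
\end{fact}

\begin{lem}\label{linear}
Let $W$ be as in Fact~\ref{pardon}, with $\det_\C TW$ trivialized. Suppose
that $d_0=0$ for $\alpha_-$ and that no degree $0$ orbit of $\alpha_+$ is
contractible in $W$. Then $\Phi$ produces no constant terms on generators,
$d_0=0$ for $\alpha_+$, and the linear part
$\Phi_1:\cC(\alpha_+)\to\cC(\alpha_-)$ is a chain map. If $\Phi$ is a
quasi-isomorphism, so is $\Phi_1$.
\end{lem}

\begin{proof}
Let $\varepsilon$ denote the constant term of a polynomial. Only a
contractible orbit of degree $0$ could have $\varepsilon\Phi(\gamma)\neq0$, so
$\varepsilon\Phi=\varepsilon$. Hence
$\varepsilon d=\varepsilon\Phi d=\varepsilon d\Phi=0$ on $\cA(\alpha_+)$. The
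linear part of $\Phi d=d\Phi$ now reads $\Phi_1\partial=\partial\Phi_1$. The
last assertion is Fact~\ref{sullivan}.
\end{proof}

\subsection{Open books and Weinstein handles}

We give $S^1\times S^2$ its standard contact structure, which is supported by
the open book with annular page and trivial monodromy.

\begin{fact}\label{handles}
\begin{enumerate}
\item A plumbing of two open books supports the connected sum of their contact
structures {\rm\cite{To}}.
\item If a 4-dimensional Weinstein cobordism has connected negative boundary
$L$ and a single critical point, of index $1$, then its positive boundary is
contactomorphic to $L\#(S^1\times S^2)$ {\rm\cite{W,CE}}.
\item If a Weinstein cobordism consists of a 1-handle and a 2-handle, and the
attaching circle of the 2-handle meets the belt sphere of the 1-handle
transversally in a single point, then it is Weinstein homotopic to a cobordism
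without critical points {\rm\cite[Proposition~12.22]{CE}}.
\end{enumerate}
\end{fact}

\section{The 0-surgery model in closed form}\label{surg}

The model in this section is that of \cite{Y}. We only choose coordinates in
which both embeddings are given by formulas. Let $J_o$ be the standard complex
structure.

\head{The two solid tori}
Fix $c>0$ and a small $\epsilon>0$. Write $\cN_B=S^1\times\{|u|<\epsilon\}$,
with coordinates $p$ and $u=\rho e^{i\theta}$, where $\theta$ is the fibration
of the open book. The construction of \cite{TW} gives a supporting contact
form $\alpha$ whose Reeb field $R$ is positively transverse to the pages, with
\[
\alpha=dp+\rho^2(d\theta-c\,dp),\qquad R=\partial_p+c\,\partial_\theta
\qquad\text{on }\cN_B .
\]
The surgery replaces $\cN_B$ by
$\hat\cN_B=\{|v|<\epsilon^{1/c}\}\times S^1_\theta$, where
$v=\rho^{1/c}e^{-ip}$ and $\hat e=\{v=0\}$. Thus
$M\setminus B=\hat M\setminus\hat e$, and $R$ extends to a smooth vector field
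$\hat R$ on $\hat M$. Define $\hat\omega$ to be $d\alpha$ outside $\hat\cN_B$
and $k(\rho)\,d\rho\wedge(d\theta-c\,dp)$ inside. Here $k(\rho)>0$ for
$\rho>0$, $k=2\rho$ for $\rho\ge\epsilon/2$, and $k\,d\rho=d|v|^2$ near
$\hat e$. This closed 2-form is an area form on each fiber, and $\hat R$ spans
its kernel.

Let $s$ be the coordinate on $\R$. An $\R$-invariant $J$ on $\R\times M$ is
{\em admissible} if $J\partial_s=R$ and $J$ restricts to a
$d\alpha$-compatible complex structure on $\ker\alpha$. An $\R$-invariant
$\hat J$ on $\R\times\hat M$ is {\em admissible} if $\hat J\partial_s=\hat R$
and $\hat J$ is tamed by $\hat\omega+\delta\,ds\wedge d\theta$ for some
$\delta>0$. Rescaling $s$ makes $\delta=1$ and multiplies $\hat R$ by a
constant, as is allowed in \cite{Y}.

\begin{proof}[Proof of Theorem~\ref{model}]
Choose a smooth function $\beta(\rho)$ which is constant near $0$ and equals
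$\frac1c\log\rho-\frac12\rho^2$ for $\rho\ge\epsilon/2$. Put
$s'=s-\frac12\rho^2$ and $s''=s+\beta(\rho)$, and define
\[
\Psi(s,p,u)=\big(e^{-s'-ip},\,e^{cs'}u\big),\qquad
\hat\Psi(s,v,\theta)=\big(e^{-s''}v,\,e^{cs''+i\theta}\big).
\]
In both cases $|z_1|^c|z_2|=\rho$. The two maps are diffeomorphisms onto the
parts of $\{|z_1|^c|z_2|<\epsilon\}$ where $z_1\ne0$ and $z_2\neq0$,
respectively. So the images meet in $\{0<|z_1|^c|z_2|<\epsilon\}$. Let $J$ and
$\hat J$ be the pullbacks of $J_o$. Both maps send $\partial_s$ to the linear
field $(-z_1,cz_2)$, and send $R$ or $\hat R$ to $i(-z_1,cz_2)$. Hence $J$ and
$\hat J$ are $\R$-invariant, $J\partial_s=R$, and $\hat J\partial_s=\hat R$.

The functions $x=s'+ip$ and $y=z_1^cz_2=\rho e^{i(\theta-cp)}$ are local
$J$-holomorphic coordinates, and $s=\operatorname{Re}x+\frac12|y|^2$. It
follows that $-ds\circ J=\alpha$ and $d\alpha=i\,dy\wedge d\bar y$. Therefore
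$J$ is admissible. Extend it admissibly over $\R\times M$, and let $\hat J=J$
outside $\R\times\hat\cN_B$. This is consistent, because
\[
\hat\Psi^{-1}\Psi(s,q)=\big(s+\chi(\rho),q\big),\qquad
\chi(\rho)=\tfrac1c\log\rho-\tfrac12\rho^2-\beta(\rho),
\]
and $\chi=0$ for $\rho\ge\epsilon/2$. Extending $\chi$ by zero gives the
required biholomorphism.

On $\R\times\hat\cN_B$, the form $\hat\omega$ is locally the pullback of a
positive area form under the holomorphic submersion
$z_1z_2^{1/c}=ve^{i\theta/c}$. Elsewhere it is $d\alpha$. Hence
$\hat\omega(V,\hat JV)\ge0$, with equality only on the plane spanned by
$\partial_s$ and $\hat R$. On that plane $ds\wedge d\theta$ is positive. By
compactness of $\hat M$, the taming condition holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lift}]
Near an intersection point of multiplicity $m$, there is a holomorphic
coordinate $\zeta$ on the cylinder in which it is given by
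$(z_1,z_2)=(F(\zeta),\zeta^m)$ with $F(0)\ne0$. Applying $\hat\Psi^{-1}$ gives
\[
s''=\tfrac mc\log|\zeta|,\qquad \theta=m\arg\zeta,\qquad
v=|\zeta|^{m/c}F(\zeta).
\]
So $\zeta=0$ becomes a negative puncture asymptotic to $\hat e^m$. The two
original ends keep their limits, since $\chi$ is smooth away from $B$ and
constant along Reeb trajectories.
\end{proof}

\section{Cylindrical contact homology of the twist}\label{twist}

\subsection{The open book as a level set}

Let $G\cong\Z_\sigma$ act on $\C^2$ by $(w,z)\mapsto(\zeta^{-1}w,\zeta z)$,
where $\zeta^\sigma=1$. Let $L=S^3/G$, with the contact structure induced from
the standard one on $S^3$.

The open book $\arg(wz)$ on $S^3$ has annular pages, and its monodromy is one
positive Dehn twist. The group $G$ rotates each page along its core, whose
length is thus divided by $\sigma$ in the quotient. So $L$ is supported by the
annulus with $\sigma$ positive twists. The open book of Theorem~\ref{main} is
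the plumbing of this one with an untwisted annulus. By Fact~\ref{handles}(1),
\begin{equation}\label{sum}
(M,\xi)\cong L\#(S^1\times S^2).
\end{equation}

\head{The function $f$}
Choose a smooth $\chi:\C\to[0,1]$, supported in $\{|u-1|<\frac12\}$ and equal
to $1$ on $\{|u-1|\le\frac14\}$. For small $a>0$ put
\[
f(w)=|w|^2-a\,\chi(w^\sigma)\log|w^\sigma-1|,\qquad
w\in P:=\C\setminus\{w^\sigma=1\}.
\]
This function is $G$-invariant, tends to $+\infty$ at every end of $P$, and
equals $|w|^2$ near $0$. Outside the region $U=\{0<|w^\sigma-1|\le\frac14\}$
it is $C^2$-close to $|w|^2$, so there it is strictly subharmonic and has $0$
as its only critical point. On $U$ the logarithm is harmonic, so $f$ is again
strictly subharmonic, and $df=0$ is equivalent to
\[
|w|^2(1-w^{-\sigma})=a\sigma/2 .
\]
This forces $w^\sigma$ to be real and greater than $1$. Since
$r^2(1-r^{-\sigma})$ increases from $0$ for $r\ge1$, the solutions form a
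single free $G$-orbit $Gw_0$ with $w_0>1$. At $w_0$ the second derivative of
$f$ along the circle $|w|=w_0$ is negative, while $\Delta f>0$. So $w_0$ is a
nondegenerate saddle.

\head{The cobordism $W$}
On $P\times\C$ put
\[
H=f(w)+|z|^2,\qquad \lambda=-\tfrac12\,dH\circ J_o .
\]
The function $H$ is exhausting, $G$-invariant and strictly plurisubharmonic.
Choose $0<\delta<f(w_0)<b$, with $\delta$ so small that $H^{-1}(\delta)$ is a
round sphere. Then
\[
W=\{\delta\le H\le b\}/G
\]
is a Weinstein cobordism with negative boundary $L$ and a single critical
point, of index $1$. By Fact~\ref{handles}(2) and (\ref{sum}), we may identify
\[
M=H^{-1}(b)/G,\qquad \xi=\ker\lambda|_M .
\]

Read from the top, $W$ is a 3-handle attached to $M$. Hence
$\pi_1(M)=\pi_1(W)$ and $H_1(M,\Z)=H_1(W,\Z)=H_1(L,\Z)\oplus\Z$. Let $e$ and
$h$ be the images in $M$ of the circles $\{w=0\}$ and $\{w=w_0\}$ in
$H^{-1}(b)$, oriented by $\arg z$. The first circle covers $e$ exactly
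$\sigma$ times, and the second maps bijectively to $h$. The annulus $\{w=0\}$
in $W$ joins $e$ to a generator of $\pi_1(L)$, and $h$ bounds the disc
$\{w=w_0\}$ in $W$. Thus
\begin{equation}\label{classes}
[e]=(1,0)\in\Z_\sigma\oplus\Z,\qquad [h]=0 .
\end{equation}

The $G$-invariant form $dz\wedge dw$ trivializes $\det_\C TW$. Contracting it
with the normal vector $(f_{\bar w},z)$ gives the $G$-invariant form
\[
\nu=z\,dw-f_{\bar w}\,dz .
\]
The contact plane of a regular level set is the complex line spanned by
$(\bar z,-f_w)$, on which $\nu$ takes the value $|z|^2+|f_w|^2>0$. So $\nu$
trivializes the contact structures of $M$ and $L$. We use it for all degrees.

\subsection{Contact forms and Reeb orbits}

\begin{prop}\label{orbits}
For every $N\in\N$ there is a nondegenerate contact form $\alpha_N$ for $\xi$
with the following property. Its Reeb orbits of degree at most $N$ are exactly
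those members of the list
\begin{align*}
&e^k\ \ (k\in\N),&&\text{elliptic, of degree }2\lfloor k/\sigma\rfloor,\\
&h^m\ \ (m\in\N),&&\text{positive hyperbolic, of degree }2m-1,
\end{align*}
for which the listed degree is at most $N$. Here $e$ and $h$ denote small
perturbations of the circles above.
\end{prop}

\begin{proof}
Let $\alpha=\lambda|_M$ and $\theta=\arg z$. The Hamiltonian vector field of
$H$ is $X_f+\partial_\theta$, where $X_f$ is that of $f$ on $P$. So the Reeb
field of $\alpha$ is
\[
R=g(w)\,(X_f+\partial_\theta),\qquad 1/g=\lambda(X_f)+b-f ,
\]
and $g$ is smooth and positive on the compact surface $S=\{f\le b\}$. Near
$w=0$ we have $X_f=\partial_{\arg w}$ and $g=1/b$.

The vector field $X=2\pi\partial_\theta$ generates the circle action
$(w,z)\mapsto(w,e^{2\pi it}z)$. It preserves $\alpha$, and
$\alpha(X)=2\pi|z|^2\ge0$. For $\epsilon>0$, the field
\[
R_\epsilon=X+\epsilon R
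\]
is thus a contact vector field positively transverse to $\xi$. It is therefore
the Reeb field of $\alpha_\epsilon=\alpha/(\alpha(X)+\epsilon)$. Set $T=N+2$.

\head{Step 1: long orbits have large degree}
The flow of a contact vector field $Z$ moves the rays of $\xi$. Their angular
velocity with respect to $\nu$ is a function on the compact bundle of rays,
and it depends continuously on $Z$ in the $C^1$ topology. The time $t$ flow of
$X$ multiplies $\nu$ by $e^{2\pi it}$, so for $Z=X$ the velocity is exactly
one turn per unit time. Let $\mathcal U$ be a $C^1$-open neighborhood of $X$
in which it exceeds $\frac12$. By (\ref{wind}), a nondegenerate orbit of
period $t$ of any Reeb field in $\mathcal U$ has degree greater than $t-2$. So
its orbits of degree at most $N$ have period less than $T$. We take $\epsilon$
small enough that $R_\epsilon\in\mathcal U$.

\head{Step 2: short orbits lie over critical points}
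On $H^{-1}(b)$, the flow of $R_\epsilon$ covers the flow of $\epsilon V$ on
$S$, where $V=gX_f$. Let $\Lambda=\max_S\|DV\|$. The $\sigma$-th iterate of an
orbit of period at most $T$ lifts to a loop in $H^{-1}(b)$. Its projection
$w(t)$ has period $t_0\le\sigma T$ and satisfies
$|\ddot w|\le\epsilon\Lambda|\dot w|$. Since $\dot w$ has mean zero,
Wirtinger's inequality gives, as in Yorke's period bound \cite{Yo},
\[
\|\dot w\|_{L^2}\le\frac{t_0}{2\pi}\|\ddot w\|_{L^2}
\le\frac{\epsilon\Lambda\sigma T}{2\pi}\|\dot w\|_{L^2}.
\]
For small $\epsilon$ this forces $w$ to be constant, hence a critical point of
$f$. So every orbit of period at most $T$ is an iterate of $e$ or $h$.

\head{Step 3: their degrees}
Over a critical point $w_*$ of $f$, the plane $\xi$ is the $w$-plane and
$\nu=z\,dw$. In this trivialization the linearized flow is
\[
t\longmapsto\frac{z(t)}{z(0)}\,\exp\big(\epsilon t\,DV(w_*)\big).
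\]
Along $h^m$ the first factor makes $m$ turns, and $DV(w_0)$ has nonzero real
eigenvalues of opposite signs. Its eigenvectors therefore make exactly $m$
turns. So $h^m$ is positive hyperbolic of degree $2m-1$. Its period is less
than $m$.

Put $\eta=\epsilon/(2\pi b+\epsilon)$, and choose $\epsilon$ so that $\eta$ is
irrational and less than $1/(2\sigma T)$. The orbit $e^k$ has period
$(1-\eta)k/\sigma$. Along it the first factor makes $k/\sigma$ turns, and the
second is a rotation through $\eta k/\sigma$ turns. So $e^k$ is nondegenerate
and elliptic, of degree $2\lfloor(k+\eta k)/\sigma\rfloor$. If its period is
at most $T$, then $k\le2\sigma T$ and $\eta k<1$, so the degree is
$2\lfloor k/\sigma\rfloor$. Note also that each orbit whose listed degree is
at most $N$ has period less than $T$.

\head{Step 4: perturbation}
Nondegenerate forms are $C^\infty$-dense. Take one, $\alpha_N$, close to
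$\alpha_\epsilon$ and with Reeb field in $\mathcal U$. The finitely many
orbits of $\alpha_\epsilon$ of period at most $T$ are nondegenerate. By the
implicit function theorem they persist, with the same degree, type and
homotopy class. By the Arzel\`a--Ascoli theorem, $\alpha_N$ has no other
orbits of period at most $T$. Step~1 completes the proof.
\end{proof}

All the listed orbits are good. Those of degree $0$ are
$e,\dots,e^{\sigma-1}$, and by (\ref{classes}) none of them is contractible in
$W$.

\subsection{The boundary operator}

\head{A contact form on $L$}
Fix an irrational $\kappa\in(0,1/N)$. Let $\alpha_L$ be the form on $L$ given
by the standard form on the ellipsoid $\{\kappa|w|^2+|z|^2=1\}/G$. Its Reeb
flow is $(e^{i\kappa t}w,e^{it}z)$. The only closed orbits are the iterates of
the two coordinate circles, and they are nondegenerate and elliptic. So
$\cA(\alpha_L)$ is a polynomial algebra on even generators, and its
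differential is zero.

For $m\le N$, let $x_m$ be the contractible orbit $(0,e^{it})$,
$0\le t\le2\pi m$. Along $x_m$ the linearized flow rotates through
$m(1+\kappa)$ turns, so $\bar\mu(x_m)=2m$.

\begin{lem}\label{onto}
The map $\Phi:\cA(\alpha_N)\to\cA(\alpha_L)$ induced by $W$ is surjective on
homology.
\end{lem}

\begin{proof}
The belt sphere of the 1-handle does not separate $M$, because $L$ is
connected. Take a short Legendrian arc crossing it transversally, and close it
up by a Legendrian arc in the complement of the sphere. Let $W'$ be the
Weinstein 2-handle cobordism attached to $M$ along the resulting knot. By
Fact~\ref{handles}(3), $W\cup W'$ deforms to a trivial cobordism. By
Fact~\ref{pardon}(3), it induces an isomorphism onto the homology of
$\cA(\alpha_L)$, and this isomorphism factors through $\Phi$.
\end{proof}

\begin{lem}\label{zero}
For $\alpha_N$ we have $d_0=0$, and $\partial$ vanishes on every orbit of
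degree at most $N$.
\end{lem}

\begin{proof}
Lemma~\ref{linear} applies to $W$. So $d_0=0$, $\Phi$ has no constant terms,
and $\Phi_1\partial=0$.

The operator $\partial$ preserves homology classes and lowers degree by one.
Among the orbits of degree at most $N$, those in nonzero classes all have even
degree, so $\partial$ vanishes on them. By (\ref{classes}), those in the zero
class are
\[
h,\quad e^{\sigma},\quad h^2,\quad e^{2\sigma},\quad\dots,
\]
one in each degree $1,2,\dots,N$. In particular $\partial h=0$.

Let $2m\le N$. By Lemma~\ref{onto} there is a cycle $y\in\cA(\alpha_N)$ with
$\Phi(y)=x_m$. Its linear part $y_1$ satisfies $\partial y_1=0$ and
$\Phi_1(y_1)=x_m$. Both maps respect degrees and homology classes, so these
equations also hold for the component of $y_1$ of degree $2m$ and class $0$.
That component is a multiple of $e^{m\sigma}$. Hence
\[
\partial e^{m\sigma}=0,\qquad \Phi_1(e^{m\sigma})\ne0 .
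\]
If $2m+1\le N$, then $\partial h^{m+1}$ is a multiple of $e^{m\sigma}$ which
is killed by $\Phi_1$. It is therefore zero.
\end{proof}

\subsection{Computing $HC(M,\xi)$}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha$ be any nondegenerate contact form for $\xi$. If $\alpha$ has no
contractible orbit of degree $0$, then it has none that is contractible in
$W$, because $\pi_1(M)=\pi_1(W)$. Lemma~\ref{linear}, applied to $W$, then
gives $d_0=0$. The forms $\alpha_N$ are examples.

Now assume only that $d_0=0$ for $\alpha$. Apply Fact~\ref{pardon}(3) and
Lemma~\ref{linear} to the trivial cobordism with $\alpha_N$ at the positive
end and $\alpha$ at the negative end. This gives an isomorphism
\[
HC(\alpha_N)\cong HC(\alpha)
\]
which preserves degrees and classes in $H_1(M,\Z)$. By Lemma~\ref{zero}, in
degrees less than $N$ the left side has the orbits of
Proposition~\ref{orbits} as a basis. Since $N$ is arbitrary, $HC(\alpha)$ has
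one basis element for each $h^m$, $m\in\N$, and one for each $e^k$, $k\in\N$.

Finally, write $k=(m-1)\sigma+i$ with $0\le i<\sigma$, and let $E_{i,m}$ be
the basis element corresponding to $e^k$. As $k$ runs through $\N$, the pair
$(i,m)$ runs through $(\Z_\sigma\times\N)\setminus\{(0,1)\}$. By
(\ref{classes}) and Proposition~\ref{orbits},
\[
[h^m]=0,\quad \bar\mu(h^m)=2m-1,\qquad
[E_{i,m}]=(i,0),\quad \bar\mu(E_{i,m})=2m-2 .\qedhere
\]
\end{proof}

\end{document}
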